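\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cum}{\operatorname{Cum}}

\begin{document}
\parskip=2mm
\parindent=0mm

\title[The quenched functional CLT without mixing]{The quenched functional CLT \\ in random sceneries without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
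\subjclass[2020]{Primary: 60F17, 60G50, 60G60; Secondary: 37A50, 22D40}
\keywords{quenched functional central limit theorem, random walk in random scenery, group action, spectral density, periodogram, martingale approximation}

\begin{abstract}
We sum a stationary random field along a fixed typical path of a random walk and prove a quenched functional central limit theorem (FCLT) with no multiple mixing assumption. On $\Z^d$, $d\ge3$, it holds for every aperiodic walk and every ergodic field with a bounded spectral density. The same is true for planar walks with a drift, and there is a version for all groups of at least cubic growth. For a centered planar walk with finite variance, and a spectral density which is bounded and continuous at $0$, the quenched FCLT is equivalent to the annealed CLT, and also to a weak law of large numbers for a logarithmic average of the periodogram. This last condition can fail, but it follows from a bound on the cumulants of order 4 alone, or from the CLT for sums over squares.
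\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

A measure preserving action of a countable group $G$ on a probability space $(E,\mathcal B,\mu)$ and a real function $f\in L^2(\mu)$ define a stationary scenery $X_g=T^gf$, $g\in G$. A random walk $(Z_n)$ on $G$, defined on another space $(\Omega,\PP)$, collects the sums
$$S_n(\omega,x)=\sum_{k=0}^{n-1}X_{Z_k(\omega)}(x).$$
A limit theorem for $S_n$ is \emph{annealed} if it holds under $\PP\times\mu$, and \emph{quenched} if it holds under $\mu$ for almost every fixed path $\omega$.\footnote{Fixing the scenery instead of the path, as in \cite{GPS}, is a different problem.}

For an i.i.d.\ scenery on $\Z^2$, the annealed FCLT with normalisation $\sqrt{n\ln n}$ is due to Bolthausen \cite{Bo89}. Cohen and Conze \cite{CC21}, continuing \cite{CC17}, obtained the quenched FCLT for four kinds of planar sceneries: i.i.d.\ fields, their moving averages, functions with absolutely convergent Fourier series under commuting toral automorphisms, and smooth functions under actions which are exponentially mixing of all orders. In the last case the walk must have all its moments.

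Their method is to prove a CLT for weighted sums of the field, and then to check that the local times of the walk are admissible weights. It requires independence or a control of the cumulants of every order. Related works also make strong assumptions on the field: weak dependence in \cite{GuPr}, and exponential or stretched exponential mixing of all orders in \cite{DDKN} and \cite{Au26}, where the driving process is more general than a random walk. The authors of \cite{DDKN} point out that the mixing assumption seems harder to weaken in dimension two than in dimension one. In another direction, DeWitt and Dolgopyat \cite{DeDo}, after \cite{ALS}, deduce a quenched CLT from annealed properties of the two-point motion, namely exponential mixing and a CLT with a polynomial rate.

We show that the randomness of the path can replace the mixing of the scenery, even after the path has been fixed.

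In the transient case (Theorem \ref{thmTrans}), \emph{the quenched FCLT holds for every ergodic action of $\Z^d$, $d\ge3$, every $f\in L^2$ with a bounded spectral density and every aperiodic walk.} In particular, summable correlations suffice. No moment of the walk and no moment of $f$ beyond the second is needed. The theorem also covers planar walks with a drift and all finitely generated groups of at least cubic growth.

Our main result (Theorem \ref{thmPlane}) concerns the case treated in detail in \cite{CC21}: a centered walk on $\Z^2$ with a finite covariance matrix $\Sigma$. Suppose that the spectral density $\varphi_f$ is bounded and continuous at $0$, and put $\sigma^2=\varphi_f(0)/(\pi\sqrt{\det\Sigma})$. Then \emph{the quenched FCLT with variance $\sigma^2$ is equivalent to the annealed CLT with variance $\sigma^2$, and both hold if and only if}
$$\frac1{N^2\ln N}\int_{[-\frac12,\frac12)^2}\frac{\bigl|\sum_{\ell\in[0,N)^2}X_\ell\,e^{2\pi i\langle\ell,t\rangle}\bigr|^2}{N^{-2}+2\pi^2\langle\Sigma t,t\rangle}\,dt\ \longrightarrow\ \sigma^2\quad\text{\emph{in $\mu$-probability.}}$$
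This is a law of large numbers for a quadratic form in the scenery. It holds under a weak bound on the cumulants of order 4, and also for every field whose sums over squares are asymptotically independent and Gaussian. It fails for a suitable orthonormal factor of an i.i.d.\ field. The four planar theorems of \cite{CC21} are special cases. For exponentially mixing actions, two moments of the walk now suffice, and the toral theorem extends to all connected compact abelian groups and to a class which includes unbounded functions.

Both theorems rest on a transfer from the annealed CLT to the quenched FCLT which needs no rate of convergence. The sum over a long block of time is, with high probability, almost orthogonal in $L^2(\mu)$ to any function chosen before the block starts. Hence, for a typical fixed path, the block sums behave under $\mu$ like martingale differences. The phenomenon is akin to the Salem--Zygmund CLT for trigonometric sums with random signs \cite{SaZy} and to the CLT for ergodic fields observed at independent random points \cite{DaTe}. On the annealed side we use a theorem of Peligrad and Utev \cite{PeUt} and the resolvent method of Kipnis and Varadhan \cite{KiVa}.

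Some features of \cite{CC21} are not recovered. Our exceptional set of paths depends on the scenery. We need independent steps, which excludes the Lorentz process. Finally, we do not treat walks on $\Z$, nor planar walks of infinite variance other than those with a finite nonzero mean.

Section \ref{secPrel} fixes the notation and gives moment and variance bounds. The transfer theorem is proved in Section \ref{secTransfer}. It is applied to transient walks in Section \ref{secTrans} and to centered planar walks in Section \ref{secPlane}. Section \ref{secCrit} contains the sufficient conditions and the counterexample, and Section \ref{secEx} returns to the models of \cite{CC21}.

\section{\bf Sums along a random walk, moments and variance}\label{secPrel}

\subsection{\bf Notation and formulation of the quenched FCLT}

\

The group $G$ acts on the right and $T^gh(x)=h(xg)$, so that $T^{gg'}=T^gT^{g'}$. Let $\nu$ be a probability measure on $G$. We always assume that it is \emph{aperiodic}, i.e., that its support generates $G$ as a group. Let $(\zeta_k)$ be the coordinates on $(\Omega,\PP)=(G^\Z,\nu^{\otimes\Z})$, let $\theta$ be the shift, and put $Z_0=1_G$, $Z_n=\zeta_0\cdots\zeta_{n-1}$.

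The map $\tau(\omega,x)=(\theta\omega,x\zeta_0)$ preserves $\bP=\PP\times\mu$. Under $\bP$, $x_k=xZ_k$ is a stationary Markov chain with transition operator $P=\sum_g\nu(g)T^g$. For a fixed real $f\in L^2(\mu)$ we write
$$S_nh=\sum_{k<n}h(x_k),\qquad S_n=S_nf,\qquad S_n^*=\max_{k\le n}|S_k|.$$
Thus $S_{a+m}=S_a+S_m\circ\tau^a$.

The expectations under $\PP$ and $\bP$ are $\E$ and $\bE$. \emph{The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$, applied to functions on $E$ or on $\Omega\times E$, refer to $\mu$ alone.} So, if $F$ is defined on $\Omega\times E$, then $\|F\|_p$ is a function of $\omega$, and the invariance of $\mu$ gives
\begin{equation}\label{shift}
\|F\circ\tau^a\|_p=\|F\|_p\circ\theta^a.
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line.

The normalisation $b_n$ is either $\sqrt n$ or $\sqrt{n\ln n}$. The \emph{annealed CLT} with variance $\sigma^2\ge0$ is the convergence $S_n/b_n\Longrightarrow\cN(0,\sigma^2)$ under $\bP$. The \emph{quenched FCLT} with variance $\sigma^2$ says that, for $\PP$-a.e.\ $\omega$, the process $(S_{\lfloor nt\rfloor}(\omega,\cdot)/b_n)_{t\in[0,1]}$ on $(E,\mu)$ converges in law in $D[0,1]$ to $\sigma W$, where $W$ is the Wiener process.

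\subsection{\bf Two moment bounds}

\

The following quantity measures how much the observations along the walk can correlate with one given complex function:
$$\kappa_n=\sup_{\|h\|_2\le1}\ \sum_{k<n}\E\,|\langle T^{Z_k}f,h\rangle|.$$
The first lemma is a form of Khas'minskii's lemma \cite{Kh59}. The second uses a standard argument for subadditive functionals (cf.\ \cite{Ch10}).

\begin{lem}\label{lemKac}
Let $H(\omega,\cdot)\in L^2(\mu)$ depend on $\omega$ only through $\zeta_0,\dots,\zeta_{a-1}$. For all integers $m,p\ge1$,
$$\E\,|\langle S_m\circ\tau^a,H\rangle|^p\le p!\,\kappa_m^p\,\E\|H\|_2^p.$$
\end{lem}

\begin{proof}
Condition on $\zeta_0,\dots,\zeta_{a-1}$ and replace $H$ by $(T^{Z_a})^{-1}H$. This reduces the proof to $a=0$ and a non random $H$ of norm 1. Put $v(g)=|\langle T^gf,H\rangle|$. Since $T^g$ is unitary, $\sum_{k<m}\E\,v(gZ_k)\le\kappa_m$ for every $g$. Now
$$|\langle S_m,H\rangle|^p\le p!\sum_{0\le k_1\le\dots\le k_p<m}v(Z_{k_1})\cdots v(Z_{k_p}).$$
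Take the expectation and sum successively over $k_p,\dots,k_1$. By the Markov property, each summation contributes a factor at most $\kappa_m$.
\end{proof}

\begin{lem}\label{lemSub}
Let $F_m=\|S_m^*\|_2$. For every $p\ge1$ there is $C_p$ such that $\E F_m^p\le C_p(\E F_m)^p$ for all $m\ge1$.
\end{lem}

\begin{proof}
We may suppose $f\ne0$. The sequence $(F_a)$ is nondecreasing, $F_0=0$, $F_1=\|f\|_2$, and $F_a$ is a function of $\zeta_0,\dots,\zeta_{a-1}$. By (\ref{shift}), $F_{a+k}\le F_a+F_k\circ\theta^a$.

Put $A=2\E F_m$, so that $A\ge\|f\|_2$. For $y\ge0$, let $J$ be the first $a$ with $F_a>y$. If $F_m>y+2A$, then $J\le m$ and $F_J\le y+A$, hence $F_m\circ\theta^J>A$. The event $\{J=a\}$ is independent of $F_m\circ\theta^a$. Therefore
$$\PP(F_m>y+2A)\le\PP(J\le m)\,\PP(F_m>A)\le\tfrac12\PP(F_m>y).$$
It follows that $\PP(F_m>2kA)\le2^{-k}$ for all $k\ge 0$.
\end{proof}

\subsection{\bf Bounded spectral density and variance}

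\

Our assumption on the correlations is that, for a constant $B$ and all finitely supported complex $c$,
\begin{equation}\label{bessel}
\Bigl\|\sum_gc(g)X_g\Bigr\|_2^2\le B\sum_g|c(g)|^2.
\end{equation}
It extends to $c\in\ell^2(G)$. It holds with $B=\sum_g|\langle T^gf,f\rangle|$ when this sum is finite.

Let $\Gamma_n(g)=\sum_{k<n}\PP(Z_k=g)$. The sum in the definition of $\kappa_n$ equals $\langle\sum_gc(g)X_g,h\rangle$ for some $c$ with $|c|=\Gamma_n$. So (\ref{bessel}) implies
\begin{equation}\label{kappaGreen}
\kappa_n^2\le B\sum_g\Gamma_n(g)^2.
\end{equation}

Suppose now that $G=\Z^d$. We identify $\T^d$ with $[-\frac12,\frac12)^d$ and put $e_\ell(t)=e^{2\pi i\langle\ell,t\rangle}$. The spectral measure $\varsigma_h$ of $h\in L^2(\mu)$ is defined by $\langle T^\ell h,h\rangle=\int e_\ell\,d\varsigma_h$. For a bounded function $a$ on $\T^d$, the spectral theorem defines $a(T)h$, whose spectral measure is $|a|^2\varsigma_h$. Condition (\ref{bessel}) means that $\varsigma_f$ has a density $\varphi_f\le B$. It forces $\int f\,d\mu=0$.

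Let $\Psi=\sum_z\nu(z)e_z$, so that $P=\Psi(T)$, and let $\rho=1-\operatorname{Re}\Psi$. By aperiodicity \cite[\S7]{Sp64},
\begin{equation}\label{aper}
|1-\Psi(t)|\ge\rho(t)\ge c|t|^2.
\end{equation}
Parseval's formula and (\ref{kappaGreen}) give
\begin{equation}\label{kappaFourier}
\kappa_n^2\le B\int_{\T^d}\min\Bigl(n,\frac2{|1-\Psi|}\Bigr)^2dt.
\end{equation}
For a real $h\in L^2(\mu)$ we have $\bE(S_nh)^2=n\int\Phi_n\,d\varsigma_h$, where
$$\Phi_n=\frac1n\,\E\Bigl|\sum_{k<n}e_{Z_k}\Bigr|^2=1+\frac2n\operatorname{Re}\sum_{j=1}^{n-1}\sum_{k=1}^j\Psi^k.$$
Summing the geometric series, we get for $t\ne0$
\begin{equation}\label{Phi}
0\le\Phi_n\le\min\Bigl(n,\frac6{|1-\Psi|}\Bigr),\qquad\Phi_n\to\Phi:=\frac{1-|\Psi|^2}{|1-\Psi|^2}.
\end{equation}
In particular,
\begin{equation}\label{variance}
\bE(S_nh)^2\le Cn\int_{\T^d}\frac{d\varsigma_h(t)}{n^{-1}+|t|^2}.
\end{equation}

\section{\bf From the annealed CLT to the quenched FCLT}\label{secTransfer}

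In this section $G$ is any countable group. We consider three hypotheses:

(H1) $\kappa_n=O(b_n(\ln n)^{-\alpha})$ for some $\alpha>0$;

(H2) the sequence $((S_n^*/b_n)^2)_{n\ge2}$ is uniformly integrable under $\bP$;

(H3) the annealed CLT holds with variance $\sigma^2$.

For blocks of length $m\ge2$ we put
$$Y_{m,j}=\frac{S_m\circ\tau^{jm}}{b_m},\qquad Y_{m,j}^*=\frac{S_m^*\circ\tau^{jm}}{b_m},\qquad\delta(m,L)=\bE\Bigl|\frac1L\sum_{j<L}Y_{m,j}^2-\sigma^2\Bigr|.$$

\begin{lem}\label{lemQuad}
Under {\rm (H1)--(H3)}, $\lim_{L\to\infty}\limsup_{m\to\infty}\delta(m,L)=0$.
\end{lem}

\begin{proof}
Otherwise there are $\eps>0$ and $m_r,L_r\to\infty$ with $\delta(m_r,L_r)\ge\eps$. By stationarity, $L\delta(m,L)$ is subadditive in $L$, and $\delta(m,1)\le C$. Hence $\delta(m,L')\le\delta(m,L)+CL/L'$, and $\liminf_r\delta(m_r,L)\ge\eps$ for each fixed $L$.

Along a subsequence, $(Y_{m_r,j})_{j\ge0}$ converges in law to a stationary square integrable sequence $(Y_j)_{j\ge0}$. By (H2),
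\begin{equation}\label{contra}
\mathrm E\Bigl|\frac1L\sum_{j<L}Y_j^2-\sigma^2\Bigr|\ge\eps\quad\text{for every }L.
\end{equation}
For a bounded continuous $\phi$, Lemma \ref{lemKac} gives
$$|\bE[\phi(Y_{m,0},\dots,Y_{m,j-1})Y_{m,j}]|\le\sup|\phi|\ \kappa_m/b_m\to0.$$
So $(Y_j)$ is a martingale difference sequence. By the ergodic theorem, $L^{-1}\sum_{j<L}Y_j^2$ converges in $L^1$ to a variable $\eta$. By the martingale CLT \cite[Theorem 3.2]{HaHe}, the characteristic function of $L^{-1/2}\sum_{j<L}Y_j$ tends to $\mathrm E\,e^{-s^2\eta/2}$.

On the other hand, $b_{Lm}\sim\sqrt L\,b_m$, so (H3) shows that $L^{-1/2}\sum_{j<L}Y_j$ has exactly the law $\cN(0,\sigma^2)$ for every $L$. By uniqueness of the Laplace transform, $\eta=\sigma^2$ a.s. This contradicts (\ref{contra}).
\end{proof}

\begin{thm}\label{thmTransfer}
Under {\rm (H1)--(H3)}, the quenched FCLT holds with variance $\sigma^2$.
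\end{thm}

\begin{proof}
As is usual for quenched invariance principles (cf.\ \cite{BoSz}), we first work along a geometric sequence. Let $n=2^r$ with $r$ large, let $K$ be the smallest power of 2 which is $\ge r^{\alpha/2}$, and let $m=n/K$. Then
\begin{equation}\label{choice}
b_n\sim\sqrt K\,b_m,\qquad\kappa_m/b_m=O(K^{-2}),\qquad\sum_rK^{-p/2}<\infty\ \text{ for }p>4/\alpha.
\end{equation}
We fix an even integer $p>4/\alpha$. For $0\le j<K$, put $\xi_j=Y_{m,j}/\sqrt K$ and $\xi_j^*=Y_{m,j}^*/\sqrt K$. By (H2) and Lemma \ref{lemSub}, every moment of $\|Y_{m,j}^*\|_2$ under $\PP$ is bounded uniformly in $m$ and $j$.

\emph{1) Three almost sure limits.} We claim that, for a.e.\ $\omega$, as $r\to\infty$,
\begin{gather}
\bigl\|\max_{j<K}\xi_j^*\bigr\|_2\to0,\label{as1}\\
\Bigl\|\sum_{j<tK}\xi_j^2-\sigma^2t\Bigr\|_1\to0\quad\text{for every dyadic }t\in[0,1].\label{as2}
\end{gather}
Consider, for each $r$, an average of at least $cK$ centered i.i.d.\ variables whose $p$-th moments are bounded uniformly in $r$. Its $p$-th moment is $O(K^{-p/2})$, so it tends to 0 a.s.\ by (\ref{choice}). We use this fact twice.

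For a fixed integer $A$, the variables $\|(Y_{m,j}^*)^21_{Y_{m,j}^*>A}\|_1$, $j<K$, are i.i.d.\ under $\PP$ by (\ref{shift}). Moreover
$$\bigl\|\max_{j<K}\xi_j^*\bigr\|_2^2\le\frac{A^2}K+\frac1K\sum_{j<K}\bigl\|(Y_{m,j}^*)^21_{Y_{m,j}^*>A}\bigr\|_1.$$
So the upper limit of the left side is a.s.\ at most $\sup_m\bE[(Y_{m,0}^*)^21_{Y_{m,0}^*>A}]$. Letting $A\to\infty$ gives (\ref{as1}).

For a fixed power $L$ of 2, the variables $\|L^{-1}\sum_{sL\le j<(s+1)L}Y_{m,j}^2-\sigma^2\|_1$, $s<K/L$, are i.i.d.\ with mean $\delta(m,L)$. For large $r$, $tK$ is a multiple of $L$, and their average bounds the norm in (\ref{as2}). So (\ref{as2}) follows from Lemma \ref{lemQuad}.

Call an array $(H_j)_{j<K}$, given for each $r$, \emph{admissible} if $H_j$ is a non random function of $\xi_0,\dots,\xi_{j-1}$ and $|H_j|\le C(1+\sum_{l<j}|\xi_l|)$. Then $\|H_j\|_2$ is $O(\sqrt K)$ in $L^p(\PP)$. By Lemma \ref{lemKac}, $\sum_j|\langle\xi_j,H_j\rangle|$ is $O(K\kappa_m/b_m)=O(1/K)$ in $L^p(\PP)$. Hence, for each admissible array,
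\begin{equation}\label{as3}
\sum_{j<K}\Bigl|\int\xi_jH_j\,d\mu\Bigr|\to0\quad\text{for a.e. }\omega.
\end{equation}
Only countably many arrays occur below. We fix $\omega$ such that (\ref{as1}) and (\ref{as2}) hold, and (\ref{as3}) holds for all these arrays. From now on the probability is $\mu$.

\emph{2) Convergence of the finite dimensional distributions.} Let $s<t$ be dyadic and put $U_k=\sum_{sK\le j<k}\xi_j$ for $sK\le k\le tK$. Apply (\ref{as2}), and (\ref{as3}) with $H_j=U_j$ for $sK\le j<tK$ and $H_j=0$ otherwise. We get
\begin{equation}\label{L2}
\|U_{tK}\|_2^2\to\sigma^2(t-s).
\end{equation}
Next we use the product introduced by McLeish \cite{McL}. Let $a$ be a right continuous step function on $[0,1)$ with dyadic jump points and rational values. Put $v=\sigma^2\int_0^1a^2$ and
$$\beta_j=a(j/K)\,1_{\{\sum_{l<j}\xi_l^2\le\sigma^2+1\}},\qquad\Pi_k=\prod_{j<k}(1+i\beta_j\xi_j).$$
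Since $|1+iy|\le e^{y^2/2}$, the functions $\beta_j\Pi_j$ are uniformly bounded, and $|\Pi_K|\le C(1+\max_j|\xi_j|)$. Thus $\Pi_K$ is bounded in $L^2(\mu)$. As $\Pi_K-1=i\sum_j\xi_j\beta_j\Pi_j$, (\ref{as3}) gives $\int\Pi_K\,d\mu\to1$.

By (\ref{as2}), with probability tending to 1 we have $\beta_j=a(j/K)$ for all $j$, and $\sum_j\beta_j^2\xi_j^2\to v$ in probability. The expansion $e^{iy}=(1+iy)e^{-y^2/2+O(|y|^3)}$ and (\ref{as1}) now show that
$$\exp\Bigl(i\sum_ja(j/K)\xi_j\Bigr)-e^{-v/2}\,\Pi_K\to0$$
in probability, hence in $L^1(\mu)$. So the integral of the first term tends to $e^{-v/2}$.

Let $V_r(t)=\sum_{j<\lfloor tK\rfloor}\xi_j$. For a dyadic subdivision of $[0,1]$, the vectors of increments of $V_r$ form a tight sequence by (\ref{L2}). Their characteristic functions converge at rational points to that of the increments of $\sigma W$. Hence these vectors converge in law.

\emph{3) Tightness.} We adapt the maximal inequality used by Brown \cite{Br71} for martingales. Keep $s,t,U_k$ as above and let $\eps>0$ be rational. Let $J$ be the first $k\in[sK,tK]$ with $|U_k|>2\eps$, with $J=\infty$ if there is none, and let $\Lambda=\{J\le tK\}$. The array $H_j=\operatorname{sgn}(U_J)1_{\{J\le j<tK\}}$ is admissible, so
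$$\int_\Lambda\operatorname{sgn}(U_J)(U_{tK}-U_J)\,d\mu=\sum_j\int\xi_jH_j\,d\mu\to0.$$
Therefore $2\eps\mu(\Lambda)\le\int_\Lambda|U_{tK}|\,d\mu+o(1)$, and
$$\eps\mu(\Lambda)\le\int(|U_{tK}|-\eps)_+\,d\mu+o(1).$$
By step 2) and (\ref{L2}), the last integral converges to its Gaussian value, which is at most $3\sigma^4(t-s)^2\eps^{-3}$. Summing over the dyadic intervals of length $\delta=2^{-k}$, we obtain
$$\limsup_r\ \mu\Bigl(\sup_{|t-t'|\le\delta}|V_r(t)-V_r(t')|>6\eps\Bigr)\le3\sigma^4\eps^{-4}\delta.$$
With step 2), this gives $V_r\Longrightarrow\sigma W$ (cf.\ \cite{Bi99}). The uniform distance between $V_r$ and $S_{\lfloor n\cdot\rfloor}/(\sqrt Kb_m)$ is at most $\max_j\xi_j^*$. Hence $W_n:=S_{\lfloor n\cdot\rfloor}/b_n\Longrightarrow\sigma W$ along $n=2^r$.

\emph{4) The whole sequence.} For $2^{r-1}<n\le2^r$ we have $W_n(t)=(b_{2^r}/b_n)W_{2^r}(tn2^{-r})$. Along a subsequence on which $n2^{-r}\to s\in[\frac12,1]$, this process converges in law to $(\sigma s^{-1/2}W(st))_t$, which has the law of $\sigma W$. Every subsequence contains such a subsequence.
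\end{proof}

\section{\bf FCLT along transient random walks}\label{secTrans}

We use the following theorem of Peligrad and Utev \cite[Theorem 1.1]{PeUt}. Let $(y_k)_{k\in\Z}$ be a stationary ergodic centered sequence in $L^2$, let $s_n=y_1+\dots+y_n$, and suppose that
$$\sum_nn^{-3/2}\,\|\mathrm E(s_n\mid y_k,\,k\le0)\|_{L^2}<\infty.$$
Then $(\max_{k\le n}s_k^2/n)_n$ is uniformly integrable, $\sigma^2=\lim\mathrm Es_n^2/n$ exists, and $s_n/\sqrt n\Longrightarrow\cN(0,\sigma^2)$.

\begin{prop}\label{propKappa}
Suppose that the action is ergodic and that $\kappa_n=O(\sqrt n\,(\ln n)^{-\alpha})$ for some $\alpha>1$. Then the quenched FCLT holds with $b_n=\sqrt n$ and $\sigma^2=\lim\bE S_n^2/n$.
\end{prop}

\begin{proof}
If $h$ is real and $Ph=h$, then $\sum_g\nu(g)\|T^gh-h\|_2^2=2\langle h-Ph,h\rangle=0$, so $h$ is constant. Hence the chain $(x_k)$ is ergodic. The function $f$ is centered, since $n|\int f\,d\mu|\le\kappa_n$. For $y_k=f(x_k)$, the conditional expectation above has norm at most $\|\sum_{k=1}^nP^kf\|_2\le\kappa_n$. So (H2) and (H3) hold, and Theorem \ref{thmTransfer} applies.
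\end{proof}

A finitely generated group has \emph{at least cubic growth} if its word balls of radius $R$ have at least $cR^3$ elements. Such a group satisfies the Sobolev inequality of Varopoulos \cite[Chapter VI]{VSC}: for every finite generating set $F$ there is $C$ such that
\begin{equation}\label{sobolev}
\|u\|_{\ell^6}^2\le C\sum_{z\in F}\sum_{g\in G}|u(gz)-u(g)|^2,\qquad u\in\ell^2(G).
\end{equation}

\begin{thm}\label{thmTrans}
Let the action be ergodic, let $f$ be a real function in $L^2(\mu)$ satisfying (\ref{bessel}), and let $\nu$ be aperiodic. Assume one of the following:

a) $G$ is finitely generated with at least cubic growth, for instance $G=\Z^d$, $d\ge3$;

b) $G=\Z^2$, and $\nu$ has a finite first moment and a nonzero mean.

Then the quenched FCLT holds with $b_n=\sqrt n$ and $\sigma^2=\lim\bE S_n^2/n$. When $G=\Z^d$, the variance is $\sigma^2=\int_{\T^d}\Phi\,\varphi_f\,dt$, and it is positive unless $f=0$.
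\end{thm}

\begin{proof}
We check the hypothesis of Proposition \ref{propKappa}.

a) For $n\ge2$, let $s=1-1/n$ and $u(g)=\sum_{k\ge0}s^k\,\PP(Z_k=g)$. Then $\Gamma_n\le3u$, $\|u\|_{\ell^1}=n$, and $u-s\,u*\nu$ is the unit mass at $1_G$. Since $u\ge0$,
$$\frac12\sum_{g,z}\nu(z)(u(gz)-u(g))^2=\sum_gu(g)\,(u-u*\nu)(g)\le u(1_G)\le\|u\|_{\ell^6}.$$
The support of $\nu$ contains a finite generating set, so (\ref{sobolev}) gives $\|u\|_{\ell^6}\le C$. By H\"older's inequality, $\|u\|_{\ell^2}\le\|u\|_{\ell^1}^{2/5}\|u\|_{\ell^6}^{3/5}$. Hence $\kappa_n=O(n^{2/5})$ by (\ref{kappaGreen}).

b) By (\ref{aper}), the set $\{|1-\Psi|\le y\}$ lies in a disc of radius $C\sqrt y$ centered at 0. The function $\Psi$ is $C^1$, and one partial derivative of $\operatorname{Im}\Psi$ is bounded away from 0 near the origin. So the sections of this set in the corresponding direction have length $O(y)$, and its measure is $O(y^{3/2})$. By (\ref{kappaFourier}), $\kappa_n^2=O(\sqrt n)$.

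For $G=\Z^d$, the function $|1-\Psi|^{-1}$ is integrable in both cases. The formula for $\sigma^2$ follows from (\ref{Phi}) by dominated convergence. Finally $\Phi>0$ a.e., because $\nu$ is not a point mass.
\end{proof}

\begin{rem}
Let $P_2=\sum_g\nu(g)\,T^g\otimes T^g$ be the operator of the two-point motion. For $\|h\|_2\le1$,
$$\E|\langle T^{Z_k}f,h\rangle|^2=\langle P_2^k(f\otimes f),h\otimes\bar h\rangle_{L^2(\mu\times\mu)}\le\|P_2^k(f\otimes f)\|_{L^2(\mu\times\mu)}.$$
So Proposition \ref{propKappa} applies to an ergodic action of any countable group as soon as the last norm is $O(k^{-1-\eps})$. In particular, if $P_2$ has spectral radius $<1$ on the centered functions of $L^2(\mu\times\mu)$, the quenched FCLT holds for \emph{every} real centered $f\in L^2(\mu)$.
\end{rem}

\section{\bf A criterion for centered walks on $\Z^2$}\label{secPlane}

In Sections \ref{secPlane} and \ref{secCrit}, $G=\Z^2$, the walk is aperiodic and centered with a finite covariance matrix $\Sigma$, and $b_n=\sqrt{n\ln n}$. We assume:

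(S) $f$ is real and has a spectral density $\varphi_f\le B$ which is continuous at $0$.

Summable correlations imply (S). We put
$$q(t)=2\pi^2\langle\Sigma t,t\rangle,\qquad C_0=(\pi\sqrt{\det\Sigma})^{-1},\qquad\sigma^2=C_0\,\varphi_f(0).$$
Taylor's formula gives
\begin{equation}\label{taylor}
1-\Psi=q+o(|t|^2),\qquad|\nabla\Psi|\le C|t|,\qquad|e_z-\Psi|\le C(1+|z|)\,|t|.
\end{equation}

\subsection{\bf The periodogram}

\

Let $Q_N=\{0,\dots,N-1\}^2$ and $A_N=N^{-2}\sum_{\ell\in Q_N}T^\ell$. The symmetric difference of $Q_N$ and $Q_N+j$ has at most $4N|j|$ points. Hence
\begin{equation}\label{folner}
\|A_N(T^jh-h)\|_1\le4|j|N^{-1}\|h\|_1.
\end{equation}
The periodogram of the scenery and its logarithmic average are
$$I_N(t)=\frac1{N^2}\Bigl|\sum_{\ell\in Q_N}X_\ell\,e_\ell(t)\Bigr|^2,\qquad\cE_N=\int_{\T^2}I_Nw_N\,dt,\quad\text{where }w_N=\frac1{(N^{-2}+q)\ln N}.$$
The weight $w_N$ is defined for all real $N>1$. A linear change of variables and polar coordinates show that $\int w_N\,dt\to C_0$. Also $w_N\to0$ uniformly outside any neighbourhood of 0. By (\ref{bessel}), $\int I_N(t)\,d\mu\le B$, so that
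\begin{equation}\label{weights}
\Bigl\|\int I_Nw\,dt\Bigr\|_1\le B\int|w|\,dt,\qquad w\in L^1(\T^2).
\end{equation}

\begin{lem}\label{lemPer}
Let $c\in\ell^2(\Z^2)$ be real, $\hat c=\sum_jc(j)e_j$ and $D=\sum_jc(j)X_j$. Then
$$\Bigl\|A_N(D^2)-\int I_N|\hat c|^2dt\Bigr\|_1\le4B\,\|c\|_{\ell^2}\Bigl(\frac1N\sum_j|j|\,c(j)^2\Bigr)^{1/2}.$$
\end{lem}

\begin{proof}
For $\ell\in\Z^2$, put
$$U_\ell=1_{Q_N}(\ell)\sum_jc(j)X_{\ell+j},\qquad U'_\ell=\sum_jc(j)1_{Q_N}(\ell+j)X_{\ell+j}.$$
Then $\sum_\ell U_\ell^2=N^2A_N(D^2)$ and, by Parseval's formula, $\sum_\ell(U'_\ell)^2=N^2\int I_N|\hat c|^2dt$. By (\ref{bessel}), each of these sums has $\mu$-integral at most $BN^2\|c\|_{\ell^2}^2$, and
$$\sum_\ell\|U_\ell-U'_\ell\|_2^2\le B\sum_jc(j)^2\sum_\ell|1_{Q_N}(\ell)-1_{Q_N}(\ell+j)|\le4BN\sum_j|j|\,c(j)^2.$$
Apply the Cauchy--Schwarz inequality to $\sum_\ell(U_\ell-U'_\ell)(U_\ell+U'_\ell)$.
\end{proof}

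\subsection{\bf Martingale approximation}

\

Following \cite{KiVa}, we solve a resolvent equation. The resulting martingale depends on $n$, as in \cite{WuWo}. Let $a_n=(n^{-1}+\rho)^{-1}$ and $u_n=a_n(T)f$, so that
\begin{equation}\label{resolvent}
(2I-P-P^*)u_n=2f-2u_n/n.
\end{equation}
By (\ref{aper}) and (\ref{taylor}),
\begin{equation}\label{ubounds}
\int a_n^2\,dt\le Cn,\qquad\|u_n\|_2^2\le Cn,\qquad\|(I-P^*)u_n\|_2\le C.
\end{equation}
We put
$$D_{n,z}=T^zu_n-Pu_n,\qquad M_{n,k}=\sum_{j<k}D_{n,\zeta_j}(x_j),\qquad\gamma_n=\frac1{\ln n}\sum_z\nu(z)D_{n,z}^2.$$
Under $\bP$, $(M_{n,k})_k$ is a martingale for the filtration generated by $x$ and the successive steps. The sum of the conditional variances of the $n$ increments of $M_{n,n}/b_n$ is $n^{-1}S_n\gamma_n$. By (\ref{taylor}),
\begin{equation}\label{Dz}
\|D_{n,z}\|_2^2\le B\int|e_z-\Psi|^2a_n^2\,dt\le C(1+|z|)^2\ln n.
\end{equation}
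The next lemma identifies the spatial averages of $\gamma_n$. It leaves much freedom in the choice of $N$, and we will use it both with $N\gg\sqrt n$ and with $N\ll\sqrt n$.

\begin{lem}\label{lemGamma}
We have $\int\gamma_n\,d\mu\to\sigma^2$. If $n,N\to\infty$ with $\ln n\sim2\ln N$, then $\|A_N\gamma_n-\cE_N\|_1\to0$. In particular, $\int\cE_N\,d\mu\to\sigma^2$.
\end{lem}

\begin{proof}
1) Note that $\sum_z\nu(z)|e_z-\Psi|^2=1-|\Psi|^2$, and put $w'_n=(1-|\Psi|^2)a_n^2/\ln n$. By (\ref{taylor}), the ratio of $(1-|\Psi|^2)a_n^2$ to
$$\frac{2q}{(n^{-1}+q)^2}=\frac2{n^{-1}+q}-\frac{2n^{-1}}{(n^{-1}+q)^2}$$
tends to 1 as $t\to0$, uniformly in $n$. Outside a neighbourhood of 0 all these functions are uniformly bounded. The last term has a bounded integral. Hence
\begin{equation}\label{wprime}
\int|w'_n-w_{\sqrt n}|\,dt\to0.
\end{equation}
It follows that $\int w'_n\,dt\to C_0$ and $\int\gamma_n\,d\mu=\int w'_n\varphi_f\,dt\to\sigma^2$.

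2) Suppose $n=N^2$. We have $D_{n,z}=\sum_jc_z(j)X_j$, where $c_z$ is real and $\hat c_z=(e_z-\Psi)a_n$. By (\ref{aper}) and (\ref{taylor}),
$$|\nabla\hat c_z|\le C(1+|z|)(a_n+|t|^2a_n^2)\le C(1+|z|)\,a_n.$$
Thus $\sum_j|j|^2c_z(j)^2\le C(1+|z|)^2N^2$ by (\ref{ubounds}), while $\|c_z\|_{\ell^2}^2\le C(1+|z|)^2\ln n$ by (\ref{Dz}). So $\sum_j|j|\,c_z(j)^2\le C(1+|z|)^2N\sqrt{\ln n}$. We apply Lemma \ref{lemPer} and sum over $z$ with the weights $\nu(z)/\ln n$:
$$\Bigl\|A_N\gamma_n-\int I_Nw'_n\,dt\Bigr\|_1\le C(\ln n)^{-1/4}.$$
By (\ref{weights}) and (\ref{wprime}), $\|A_N\gamma_{N^2}-\cE_N\|_1\to0$.

3) It remains to show that $\|\gamma_n-\gamma_m\|_1\to0$ when $m\le n$ tend to infinity with $\ln m\sim\ln n$. Since $0\le a_m\le a_n$, we have $(a_n-a_m)^2\le a_n^2-a_m^2$. Therefore
$$\sum_z\nu(z)\|D_{n,z}-D_{m,z}\|_2^2\le B\Bigl(\ln n\int w'_n\,dt-\ln m\int w'_m\,dt\Bigr)=o(\ln n).$$
The claim follows from (\ref{Dz}) and the Cauchy--Schwarz inequality.
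\end{proof}

The second part of the following lemma uses the forward-backward decomposition of Lyons and Zheng \cite{LyZh}. It was applied in a similar way to reversible chains in \cite{LPP}.

\begin{lem}\label{lemUI}
We have $\bE(S_n-M_{n,n})^2=o(b_n^2)$ and $\bE S_n^2/b_n^2\to\sigma^2$. If the annealed CLT holds with variance $\sigma^2$, then {\rm (H1)--(H3)} hold.
\end{lem}

\begin{proof}
1) Write $u=u_n$ and $M_k=M_{n,k}$. Then
$$S_n-M_n=S_n\bigl(f-(I-P)u\bigr)+u(x_0)-u(x_n).$$
The last two terms are $O(\sqrt n)$ in $L^2(\bP)$. The function $f-(I-P)u$ is obtained from $f$ by the multiplier $(n^{-1}+i\operatorname{Im}\Psi)a_n$, and $\operatorname{Im}\Psi=o(|t|^2)$. By (\ref{variance}), the second moment of the first term is at most
$$Cn\int\frac{n^{-2}+(\operatorname{Im}\Psi)^2}{(n^{-1}+|t|^2)^3}\,dt=O(n)+o(n\ln n).$$
As $\bE M_n^2=b_n^2\int\gamma_n\,d\mu$, the first two assertions follow.

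2) By (\ref{aper}) and (\ref{kappaFourier}), $\kappa_n^2=O(n)$. This is (H1) with $\alpha=\frac12$. It remains to prove (H2). Put
$$M'_k=\sum_{j<k}\bigl(u(x_j)-P^*u(x_{j+1})\bigr),\qquad v=(I-P^*)u.$$
The reversed chain has transition operator $P^*$, so $(M'_n-M'_{n-k})_{0\le k\le n}$ is a martingale. By (\ref{resolvent}),
\begin{equation}\label{fb}
2S_k=M_k+M'_k+R_k,\qquad R_k=\tfrac2nS_ku+v(x_0)-v(x_k).
\end{equation}
By (\ref{ubounds}), the norm of $\max_{k\le n}|R_k|$ in $L^2(\bP)$ is at most $2\|u\|_2+2\sqrt{n+1}\,\|v\|_2=o(b_n)$. With step 1), this shows that $M'_n-S_n$ is also $o(b_n)$ in $L^2(\bP)$.

The annealed CLT and the convergence of the second moments imply that $(S_n/b_n)^2$ is uniformly integrable. So are $(M_n/b_n)^2$ and $(M'_n/b_n)^2$. For $A>0$, Doob's inequality for the submartingale $(|M_k|/b_n-A)_+$ gives
$$\bE\bigl(\max_{k\le n}|M_k|/b_n-A\bigr)_+^2\le4\,\bE\bigl(|M_n|/b_n-A\bigr)_+^2.$$
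Hence $\max_{k\le n}M_k^2/b_n^2$ is uniformly integrable. The same argument applies to the reversed martingale, and $\max_k|M'_k|\le2\max_k|M'_n-M'_{n-k}|$. Now (H2) follows from (\ref{fb}).
\end{proof}

\subsection{\bf The equivalence}

\begin{thm}\label{thmPlane}
Let $(Z_n)$ be an aperiodic centered random walk on $\Z^2$ with a finite covariance matrix $\Sigma$. Consider any measure preserving $\Z^2$-action and any real $f\in L^2(\mu)$ with a spectral density which is bounded and continuous at $0$. With $b_n=\sqrt{n\ln n}$ and $\sigma^2=\varphi_f(0)/(\pi\sqrt{\det\Sigma})$, the following are equivalent:

{\rm (i)} the quenched FCLT holds with variance $\sigma^2$;

{\rm (ii)} the annealed CLT holds with variance $\sigma^2$;

{\rm (iii)} $\cE_N\to\sigma^2$ in $\mu$-probability.
\end{thm}

\begin{proof}
\emph{1) Equivalence of {\rm (i)} and {\rm (ii)}.} Integrating over $\omega$ shows that (i) implies (ii). The converse follows from Lemma \ref{lemUI} and Theorem \ref{thmTransfer}.

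\emph{2) {\rm (ii)} implies {\rm (iii)}.} Fix $L$ and let $m=\lfloor N^2/\ln N\rfloor$. By Lemma \ref{lemUI}, $Y_{m,j}^2$ differs from $b_m^{-2}M_{m,m}^2\circ\tau^{jm}$ by $o(1)$ in $L^1(\bP)$. The integral of the latter function over $\omega$ is $m^{-1}\sum_{k<m}P^{jm+k}\gamma_m$. Hence
$$\Bigl\|\frac1{Lm}\sum_{k<Lm}P^k\gamma_m-\sigma^2\Bigr\|_1\le\delta(m,L)+o(1).$$
We apply the contraction $A_N$. By (\ref{folner}), uniformly for $k<Lm$,
$$\|A_NP^k\gamma_m-A_N\gamma_m\|_1\le C\,\E|Z_k|/N\le C\sqrt{Lm}/N\to0.$$
Lemma \ref{lemGamma} then gives $\limsup_N\|\cE_N-\sigma^2\|_1\le\limsup_m\delta(m,L)$. We let $L\to\infty$ and use Lemma \ref{lemQuad}.

\emph{3) {\rm (iii)} implies {\rm (ii)}.} Since $\cE_N\ge0$ and $\int\cE_N\,d\mu\to\sigma^2$, the convergence in (iii) holds in $L^1(\mu)$. Take now $N=\lfloor\sqrt n/\ln n\rfloor$ and write $\gamma=\gamma_n$, $Q=Q_N$. By Lemma \ref{lemGamma},
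$$\eps_n:=\|A_N\gamma-\sigma^2\|_1\to0.$$
We must pass from averages of $\gamma$ over squares to averages along the walk. As $\gamma$ is only known to be integrable, we first truncate it.

\emph{3a) Truncation.} Let
$$\Lambda=\Bigl\{\sum_{\ell\in Q-Q}T^\ell\gamma\le9(\sigma^2+1)N^2\Bigr\},\qquad\gamma'=\gamma1_\Lambda.$$
If $A_N\gamma'(x)\ne0$, then $T^{\ell}1_\Lambda(x)=1$ for some $\ell\in Q$. Since $Q\subset\ell+Q-Q$, we have everywhere
\begin{equation}\label{trunc}
A_N\gamma'\le9(\sigma^2+1).
\end{equation}
Let $\Lambda'$ be the set of $x$ such that $T^\ell1_\Lambda(x)=0$ for some $\ell\in Q$. The set $Q+Q-Q$ is covered by nine translates of $Q$. At each point of $\Lambda'$, one of the nine corresponding translates of $A_N\gamma$ exceeds $\sigma^2+1$. Thus $\mu(\Lambda')\le9\eps_n$, and
\begin{equation}\label{truncErr}
\|\gamma-\gamma'\|_1=\int A_N(\gamma-\gamma')\,d\mu\le\int_{\Lambda'}A_N\gamma\,d\mu\le(1+9\sigma^2)\,\eps_n\to0.
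\end{equation}

\emph{3b) The conditional variances.} For $s\in\T^2$, the function $N^{-2}\sum_{\ell\in Q}e_\ell(-s)T^\ell\gamma'$ is bounded in modulus by $A_N\gamma'$. By (\ref{trunc}),
$$\int\Bigl|N^{-2}\sum_{\ell\in Q}e_\ell(t-s)\Bigr|^2d\varsigma_{\gamma'}(t)\le C.$$
The integrand is at least $(2/\pi)^4$ on the square of side $1/N$ centered at $s$. So $\varsigma_{\gamma'}$ gives mass at most $C$ to every square of side $1/N$.

Let $h=\gamma'-A_N\gamma'$. Then $d\varsigma_h\le C\min(1,N^2|t|^2)\,d\varsigma_{\gamma'}$. We use (\ref{variance}) and cut $\T^2$ into $N^2$ squares:
$$\bE\Bigl(\frac{S_nh}n\Bigr)^2\le\frac Cn\int\min(N^2,|t|^{-2})\,d\varsigma_{\gamma'}\le\frac Cn\sum_{j\in\Z^2,\,|j|\le N}\frac{N^2}{1+|j|^2}\le\frac{CN^2\ln N}n\to0.$$
Moreover $\gamma-\sigma^2=h+(I-A_N)(\gamma-\gamma')+(A_N\gamma-\sigma^2)$, and the last two terms tend to 0 in $L^1(\mu)$. Therefore $n^{-1}S_n\gamma_n\to\sigma^2$ in $L^1(\bP)$.

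\emph{3c) Lindeberg's condition.} For $\eps>0$, the Lindeberg sum of $M_{n,n}/b_n$ is
$$\sum_z\frac{\nu(z)}{\ln n}\int D_{n,z}^2\,1_{|D_{n,z}|>\eps b_n}\,d\mu.$$
Fix $z$ with $\nu(z)>0$. On $\Lambda$ we have $\nu(z)D_{n,z}^2\le\gamma\ln n\le CN^2\ln n=o(b_n^2)$. So, for large $n$, the term of index $z$ is at most $\|\gamma-\gamma'\|_1$, which tends to 0. By (\ref{Dz}), this term is also bounded by $C\nu(z)(1+|z|)^2$. Hence the sum tends to 0.

By 3b), 3c) and the martingale CLT \cite[Corollary 3.1]{HaHe}, $M_{n,n}/b_n\Longrightarrow\cN(0,\sigma^2)$ under $\bP$. Lemma \ref{lemUI} gives (ii).
\end{proof}

\begin{rem}
Ergodicity is not assumed in Theorem \ref{thmPlane}. Condition (iii) involves the walk only through $\Sigma$. So, for a given scenery, (i) holds for all the aperiodic centered walks with covariance $\Sigma$, or for none of them.
\end{rem}

\section{\bf Sufficient conditions and a counterexample}\label{secCrit}

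\subsection{\bf Cumulants of order 4}

\

We write $\Cum$ for the joint cumulant of four random variables.

\begin{prop}\label{propCum}
Let $f$ satisfy {\rm (S)}. Condition {\rm (iii)}, and hence the quenched FCLT, holds in each of the following cases:

a) $f\in L^4(\mu)$ and
\begin{equation}\label{cum}
\sum_{|\ell_1|,|\ell_2|,|\ell_3|\le N}|\Cum(X_0,X_{\ell_1},X_{\ell_2},X_{\ell_3})|=o(N^2);
\end{equation}
b) there are functions $f_k$ satisfying {\rm (S)} and {\rm (iii)} such that $\|\varphi_{f-f_k}\|_{L^\infty(\T^2)}\to0$.
\end{prop}

\begin{proof}
a) We have $\cE_N=\sum_{\ell,\ell'\in Q_N}V_{\ell\ell'}X_\ell X_{\ell'}$, with the real symmetric matrix $V_{\ell\ell'}=N^{-2}\int w_Ne_{\ell-\ell'}\,dt$. Its entries satisfy
$$|V_{\ell\ell'}|\le CN^{-2},\qquad\sum_{\ell,\ell'}V_{\ell\ell'}^2\le N^{-2}\int w_N^2\,dt\le C(\ln N)^{-2}.$$
The covariance matrix $R$ of $(X_\ell)_{\ell\in Q_N}$ has operator norm at most $B$. The variance of $\cE_N$ equals
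$$2\operatorname{tr}(VRVR)+\sum_{\ell_1,\dots,\ell_4\in Q_N}V_{\ell_1\ell_2}V_{\ell_3\ell_4}\Cum(X_{\ell_1},\dots,X_{\ell_4}).$$
The first term is $O((\ln N)^{-2})$. The second tends to 0 by stationarity and (\ref{cum}). The mean of $\cE_N$ tends to $\sigma^2$ by Lemma \ref{lemGamma}.

b) At each point of $E$, $|\cE_N(f)^{1/2}-\cE_N(f_k)^{1/2}|\le\cE_N(f-f_k)^{1/2}$. By (\ref{weights}), the right side tends to 0 in $L^2(\mu)$ as $k\to\infty$, uniformly in $N\ge2$. Taking norms and using Lemma \ref{lemGamma}, we also get $\sigma(f_k)\to\sigma(f)$. So (iii) passes to the limit.
\end{proof}

Condition (\ref{cum}) does not require the cumulants to be summable. It is enough that they be $o(D^{-4})$, where $D$ is the diameter of $\{0,\ell_1,\ell_2,\ell_3\}$.

\subsection{\bf Fields which satisfy the CLT over squares}

\begin{prop}\label{propSquares}
Let $f$ satisfy {\rm (S)}. Suppose that, for every $L$, the vector $(R^{-1}\sum_{\ell\in Rj+Q_R}X_\ell)_{j\in Q_L}$ converges in law, as $R\to\infty$, to a vector of independent $\cN(0,\varphi_f(0))$ variables. Then {\rm (iii)}, and hence the quenched FCLT, holds.
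\end{prop}

\begin{proof}
In this proof $R$ runs over $1,2,4,8,\dots$

\emph{1) Decomposition into scales.} Choose a smooth even $\chi\ge0$ on $\R^2$, supported in $\{\frac1{16}\le|t|\le\frac14\}$, such that $\sum_{k\in\Z}\chi(2^kt)^2=1$ for $t\ne0$. Let $\psi=\chi/\sqrt q$ and let $\phi$ be its Fourier transform, a real Schwartz function. The function $R\psi(Rt)$ on $\T^2$ has the Fourier coefficients $c_R(\ell)=R^{-1}\phi(\ell/R)$. Put $\eta_R=\sum_\ell c_R(\ell)X_\ell$.

The sum $\sum_{R\le N}R^2\psi(Rt)^2$ is at most $1/q(t)$. It equals $1/q(t)$ for $\frac1{4N}\le|t|\le\frac18$ and vanishes for $|t|<\frac1{16N}$. So its distance to $w_N\ln N$ in $L^1(\T^2)$ is bounded. Moreover $\|c_R\|_{\ell^2}\le C$ and $\sum_\ell|\ell|\,c_R(\ell)^2\le CR$. By (\ref{weights}) and Lemma \ref{lemPer},
\begin{equation}\label{scales}
\Bigl\|\cE_N-\frac1{\ln N}\sum_{R\le N}A_N(\eta_R^2)\Bigr\|_1\le\frac C{\ln N}\Bigl(1+\sum_{R\le N}\sqrt{R/N}\Bigr)\to0.
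\end{equation}

\emph{2) One scale.} Let $g$ be a real finite linear combination of indicators of half-open dyadic squares. By the hypothesis and stationarity,
$$R^{-1}\sum_\ell g(\ell/R)X_\ell\Longrightarrow\cN\Bigl(0,\varphi_f(0)\int g^2\Bigr).$$
By (\ref{bessel}) and the convergence of Riemann sums, this extends to real Schwartz functions $g$. Hence the finite dimensional distributions of $(T^{Rj}\eta_R)_{j\in\Z^2}$ converge to those of a stationary centered Gaussian field $(\mathsf g_j)$ with covariance $\varphi_f(0)\int\phi(y)\phi(y-j)\,dy$.

Let $v=\varphi_f(0)\int\phi^2$. We have $\|\eta_R\|_2^2=\int R^2\psi(Rt)^2\varphi_f(t)\,dt\to v$, so $(\eta_R^2)$ is uniformly integrable. Therefore
$$\lim_R\Bigl\|L^{-2}\sum_{j\in Q_L}T^{Rj}\eta_R^2-v\Bigr\|_1=\mathrm E\Bigl|L^{-2}\sum_{j\in Q_L}\mathsf g_j^2-v\Bigr|.$$
The right side tends to 0 as $L\to\infty$, because the covariance of $(\mathsf g_j)$ tends to 0 at infinity. By (\ref{folner}), $\|A_N(\eta_R^2)-v\|_1$ exceeds the norm on the left by at most $CLR/N$. So $\|A_N(\eta_R^2)-v\|_1\to0$ when $R\to\infty$ and $N/R\to\infty$.

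These norms are uniformly bounded. Thus (\ref{scales}) shows that $\cE_N\to v/\ln2$ in $L^1(\mu)$. The limit is $\sigma^2$ by Lemma \ref{lemGamma}.
\end{proof}

\subsection{\bf The criterion can fail}

\

In contrast with Theorem \ref{thmTrans}, ergodicity and an assumption on the correlations are not enough for a centered planar walk.

\begin{prop}\label{propCounter}
There are a Bernoulli $\Z^2$-action and a real $f$ such that the $X_\ell$ are orthonormal and $S_n/\sqrt{n\ln n}$ has no limit in law under $\bP$.
\end{prop}

\begin{proof}
Let $n_k=2^{k!}$. The sets $\Delta_k=\{t\in\T^2:n_k^{-1/2}<|t|\le n_{k-1}^{-1/2}\}$, $k\ge2$, form a partition of $\T^2\setminus\{0\}$. On a Bernoulli shift, take functions $f_k$ such that all the $T^\ell f_k$, $\ell\in\Z^2$, $k\ge2$, are independent, symmetric and of variance 1. We require $f_k=\pm1$ for $k$ odd, and $\mu(f_k\ne0)=n_k^{-2}$ for $k$ even.

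The function $f=\sum_k1_{\Delta_k}(T)f_k$ is real and $\varphi_f=1$. The spectral density of $f-f_k$ is $2(1-1_{\Delta_k})$. So (\ref{variance}) gives
$$\bE\bigl(S_{n_k}(f-f_k)\bigr)^2\le Cn_k(1+\ln n_{k-1})=o(b_{n_k}^2).$$
For even $k$, $\bP(S_{n_k}f_k\ne0)\le1/n_k$. Thus $S_{n_k}/b_{n_k}\to0$ in probability along even $k$. For odd $k$, the fields $(T^\ell f_k)_\ell$ all have the same law and satisfy (\ref{cum}). Thus $S_{n_k}/b_{n_k}\Longrightarrow\cN(0,C_0)$ along odd $k$.
\end{proof}

\section{\bf Probabilistic and algebraic models}\label{secEx}

In this section, ``centered planar walk'' means a walk as in Theorem \ref{thmPlane}. A reduced walk in the sense of \cite{CC21} becomes aperiodic when the action is restricted to the lattice generated by its steps.

\subsection{\bf Moving averages and associated fields}

\

Let $X_\ell=\sum_ja_jY_{\ell-j}$, where the $Y_\ell$ are i.i.d., centered and square integrable, and $\sum_j|a_j|<\infty$. Keep finitely many $a_j$, and replace $Y_\ell$ by a centered truncation. The resulting field is bounded and finitely dependent, so it satisfies (S) and (\ref{cum}). The spectral density of the error can be made uniformly small. Thus Proposition \ref{propCum} contains the theorems of \cite[\S\S2 and 4]{CC21}.

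By Newman's theorem \cite{Ne80}, every stationary centered associated field with summable covariances satisfies the hypothesis of Proposition \ref{propSquares}. So the quenched FCLT holds for all these fields along every centered planar walk.

\subsection{\bf Automorphisms of compact abelian groups}

\

Let $E$ be a compact metrizable abelian group with Haar measure $\mu$, and let $\Z^d$ act on $E$ by automorphisms. We assume that the action is mixing, which means that it is free on the set of non trivial characters. For a real centered $f\in L^2(\mu)$ with Fourier coefficients $c_f(\chi)$, put
$$\|f\|_*^2=\sum_O\Bigl(\sum_{\chi\in O}|c_f(\chi)|\Bigr)^2,$$
where $O$ runs over the orbits of non trivial characters.

The condition $\|f\|_*<\infty$ is weaker than the condition $\sum_\chi|c_f(\chi)|<\infty$ of \cite[\S6]{CC21}. On a torus it holds, for example, for every centered $L^2$ function of a single coordinate. Indeed, automorphisms preserve the g.c.d.\ of the coordinates of a frequency, so each orbit contains at most two frequencies of such a function.

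\begin{cor}
Suppose that $\|f\|_*<\infty$.

a) The quenched FCLT holds with $b_n=\sqrt n$ along every walk on $\Z^d$ covered by Theorem \ref{thmTrans}.

b) If $d=2$ and $E$ is connected, it holds with $b_n=\sqrt{n\ln n}$ along every centered planar walk.
\end{cor}

\begin{proof}
Since the dual action is free,
$$\sum_\ell|\langle T^\ell f,f\rangle|\le\sum_\chi|c_f(\chi)|\sum_\ell|c_f(T^\ell\chi)|=\|f\|_*^2.$$
This gives (\ref{bessel}), and hence a).

For b), let $f_k$ be the partial Fourier sums of $f$ over finite symmetric sets which increase to the dual group. Then $\sup\varphi_{f-f_k}\le\|f-f_k\|_*^2\to0$. By Proposition \ref{propCum}, it suffices to check (\ref{cum}) for a trigonometric polynomial. We argue as in \cite[\S6]{CC21}. The action is mixing of all orders \cite{ScWa}, so the cumulants of order 4 tend to 0 when the diameter of the configuration tends to infinity \cite[Lemma 6.6]{CC17}. They take finitely many values, so they vanish for large diameters.
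\end{proof}

Part a) includes actions which are not mixing of order 3, such as Ledrappier's example along a walk with a drift.

\subsection{\bf Exponential mixing and homogeneous spaces}

\

Suppose that a $\Z^2$-action is exponentially mixing of all orders on an algebra $\mathcal A$, as in \cite[\S7]{CC21}. An example is given by two independent positive diagonal matrices acting on the quotient of $\mathrm{SL}(n,\R)$, $n\ge3$, by a lattice, with smooth compactly supported functions \cite{BEG}. For a real centered $f\in\mathcal A$, the correlations decay exponentially. The cumulants of order 4 decay exponentially in the diameter of the configuration, by \cite[Propositions 6.1 and 6.2]{BjGo}. So (S) and (\ref{cum}) hold.

By Proposition \ref{propCum}, the FCLT of \cite[\S7]{CC21} is therefore valid for walks with only a second moment. Moreover, the mixing assumption enters only through (S) and (\ref{cum}), which concern at most four points and allow polynomial rates.

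\begin{thebibliography}{99}

\bibitem{Au26} M. Auer, \emph{Quenched limit theorems via mixing of all orders for random dynamical systems}, arXiv:2605.30964.

\bibitem{ALS} A. Ayyer, C. Liverani, M. Stenlund, \emph{Quenched CLT for random toral automorphism}, Discrete Contin. Dyn. Syst. 24 (2009).

\bibitem{Bi99} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{BEG} M. Bj\"orklund, M. Einsiedler, A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020).

\bibitem{BjGo} M. Bj\"orklund, A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. 141 (2020).

\bibitem{Bo89} E. Bolthausen, \emph{A central limit theorem for two-dimensional random walks in random sceneries}, Ann. Probab. 17 (1989).

\bibitem{BoSz} E. Bolthausen, A.-S. Sznitman, \emph{On the static and dynamic points of view for certain random walks in random environment}, Methods Appl. Anal. 9 (2002).

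\bibitem{Br71} B. M. Brown, \emph{Martingale central limit theorems}, Ann. Math. Statist. 42 (1971).

\bibitem{Ch10} X. Chen, \emph{Random walk intersections: large deviations and related topics}, Amer. Math. Soc., 2010.

\bibitem{CC17} G. Cohen, J.-P. Conze, \emph{CLT for random walks of commuting endomorphisms on compact abelian groups}, J. Theoret. Probab. 30 (2017).

\bibitem{CC21} G. Cohen, J.-P. Conze, \emph{On the quenched functional CLT in random sceneries}, arXiv:2104.12397; published in Studia Math. (Section numbers refer to the arXiv version.)

\bibitem{DaTe} Y. Davydov, A. Tempelman, \emph{Randomized limit theorems for stationary ergodic random processes and fields}, arXiv:2201.08981.

\bibitem{DeDo} J. DeWitt, D. Dolgopyat, \emph{On equivalence of quenched and annealed statistical properties for conservative IID random dynamical systems}, arXiv:2509.04740.

\bibitem{DDKN} D. Dolgopyat, C. Dong, A. Kanigowski, P. N\'andori, \emph{Limit theorems for low dimensional generalized $(T,T^{-1})$ transformations}, arXiv:2305.04246.

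\bibitem{GPS} N. Guillotin-Plantard, J. Poisat, R. S. dos Santos, \emph{A quenched functional central limit theorem for planar random walks in random sceneries}, arXiv:1306.3635.

\bibitem{GuPr} N. Guillotin-Plantard, C. Prieur, \emph{Central limit theorem for sampled sums of dependent random variables}, arXiv:0712.3696.

\bibitem{HaHe} P. Hall, C. C. Heyde, \emph{Martingale limit theory and its application}, Academic Press, 1980.

\bibitem{Kh59} R. Z. Khas'minskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl. 4 (1959).

\bibitem{KiVa} C. Kipnis, S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986).

\bibitem{LPP} M. Longla, C. Peligrad, M. Peligrad, \emph{On functional CLT for reversible Markov chains with nonlinear growth of the variance}, arXiv:1112.2751.

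\bibitem{LyZh} T. Lyons, W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988).

\bibitem{McL} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974).

\bibitem{Ne80} C. M. Newman, \emph{Normal fluctuations and the FKG inequalities}, Comm. Math. Phys. 74 (1980).

\bibitem{PeUt} M. Peligrad, S. Utev, \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. 33 (2005), 798--815.

\bibitem{SaZy} R. Salem, A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954).

\bibitem{ScWa} K. Schmidt, T. Ward, \emph{Mixing automorphisms of compact groups and a theorem of Schlickewei}, Invent. Math. 111 (1993).

\bibitem{Sp64} F. Spitzer, \emph{Principles of random walk}, Van Nostrand, 1964.

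\bibitem{VSC} N. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge Univ. Press, 1992.

\bibitem{WuWo} W. B. Wu, M. Woodroofe, \emph{Martingale approximations for sums of stationary processes}, Ann. Probab. 32 (2004).

\end{thebibliography}

\end{document}
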